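\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bK}{\overline K}
\newcommand{\bW}{\overline W}

\begin{document}

\title{Hyperbolic quotients of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called virtually special here if it acts geometrically on a CAT(0) cube complex and a subgroup of finite index acts freely with special quotient. We prove that such a group has a non-elementary hyperbolic quotient if and only if it has an acylindrically hyperbolic quotient. If the group itself is acylindrically hyperbolic and has no non-trivial finite normal subgroups, then it is a limit of its non-elementary hyperbolic quotients, and any finitely many convex subgroups of infinite index can be made finite in them. We assume neither relative hyperbolicity nor residual finiteness of any hyperbolic group. The main step extends Otto's construction of finite groups without short coset cycles to all right-angled Coxeter groups.
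\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hyperbolic quotients and special cube complexes}

Special cube complexes were introduced by Haglund and Wise \cite{HW}. In this paper a group $G$ is \emph{virtually special} if it acts properly and cocompactly on a CAT(0) cube complex $X$, and some subgroup of finite index acts freely on $X$ with special quotient. A subgroup of $G$ is \emph{convex} if it acts cocompactly on a non-empty convex subcomplex of $X$.

Hyperbolic quotients are among the main tools for studying these groups. For example, Agol's proof of the virtual Haken conjecture uses a theorem of Agol, Groves and Manning \cite[Appendix]{Ag} which makes a virtually special quasi-convex subgroup of a hyperbolic group finite in a hyperbolic quotient. Such quotients come from Dehn filling, so they require a relatively hyperbolic structure. Many virtually special groups have no such structure but are acylindrically hyperbolic in the sense of \cite{Os16}.

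\begin{problem}\label{prob}
Does every acylindrically hyperbolic virtually special group have a non-elementary hyperbolic quotient?
\end{problem}

The closest earlier results known to us are the following.

\begin{itemize}
\item A non-elementary relatively hyperbolic group with residually finite peripheral subgroups has many such quotients, by the Dehn filling theorem of Osin \cite{Os07} and Groves--Manning \cite{GM}.

\item Every non-abelian subgroup of a right-angled Artin group maps onto a free group of rank $2$ \cite{AM}. This solves the problem for a subgroup of finite index. For the whole group it gives only a homomorphism to a wreath product, and the image need not be hyperbolic.

\item Cubulation alone is not enough. The free product of two simple groups of Burger and Mozes \cite{BM} is cubulated and acylindrically hyperbolic, and has no non-trivial hyperbolic quotients.

\item For mapping class groups, Behrstock, Hagen, Martin and Sisto \cite{BHMS} construct hyperbolic quotients by making subsurface groups finite in order of increasing complexity. Apart from cases of low complexity \cite{DHS,BHMS,MS}, they assume that the hyperbolic groups met on the way are residually finite. According to \cite{OAI}, not every hyperbolic group is residually finite.
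\end{itemize}

We show that the answer to Problem \ref{prob} is positive.

\begin{theorem}[Theorem \ref{main}(a)]\label{A}
A virtually special group has a non-elementary hyperbolic quotient if and only if it has an acylindrically hyperbolic quotient.
\end{theorem}

\begin{theorem}[Theorem \ref{main}(b)]\label{B}
Let $G$ be an acylindrically hyperbolic virtually special group without non-trivial finite normal subgroups. Let $\Phi\subset G$ be finite and let $H_1,\dots,H_r$ be convex subgroups of infinite index. Then there is an epimorphism of $G$ onto a non-elementary hyperbolic group which is injective on $\Phi$ and maps every $H_j$ onto a finite group.
\end{theorem}

In particular, such a group $G$ is a limit of non-elementary hyperbolic groups in the space of marked groups.

\begin{example}
Let $n\ge7$, and let $\Gamma$ be the graph on the two-element subsets of $\{1,\dots,n\}$ in which disjoint subsets are adjacent. Let $W$ be its right-angled Coxeter group and $G=W\rtimes \mathrm{Sym}(n)$. Then $G$ is virtually special and acylindrically hyperbolic. Infinite dihedral subgroups supported on disjoint triples commute, and this prevents $G$ from being hyperbolic relative to proper subgroups. Also, $G$ fixes a point in every tree on which it acts. Indeed, the intersection graph of the fixed subtrees of the generators of $W$ is $\mathrm{Sym}(n)$-invariant, contains $\Gamma$, and has no induced squares, so it is complete. Thus neither Dehn filling nor virtually free quotients are available for $G$, while Theorem \ref{A} applies.
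\end{example}

Our definition requires the whole group to act on $X$. We do not treat abstract finite extensions of special groups which have no such action, and we do not treat mapping class groups (see Section \ref{open}).

\subsection{Finite quotients of right-angled Coxeter groups}

Let $W$ be the right-angled Coxeter group of a finite graph $\Gamma$ with vertex set $V$. If $Q$ is a quotient of $W$ and $A\subseteq V$, then $Q_A$ denotes the subgroup of $Q$ generated by $A$. Both theorems rest on the following fact about finite groups.

\begin{theorem}[Theorem \ref{lift}]\label{C}
For every $k$ there is a finite quotient $F$ of $W$, with $\Aut(\Gamma)$-invariant kernel and with all generators non-trivial, which has the following property. Any $k$ elements $x_1,\dots,x_k\in F$ have preimages $y_1,\dots,y_k\in W$ such that
$$x_i^{-1}x_j\in F_A\ \Longrightarrow\ y_i^{-1}y_j\in W_A$$
for all $i,j$ and all $A\subseteq V$.
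\end{theorem}

Separability does not give this directly. A finer finite quotient may remove a given bad configuration, but it also enlarges the groups $F_A$ and so creates new configurations.

When $\Gamma$ has no edges, Theorem \ref{C} is a form of Otto's theorem on finite groups without short coset cycles \cite{Ot}. It is also close to the simplices of finite groups of Januszkiewicz and \'Swi\c atkowski \cite{JS}. Our Section \ref{free} uses Otto's idea of letting a group act on chains of cosets. The new points are the treatment of commuting generators and an induction which preserves the symmetries of $\Gamma$. The plan of making standard subgroups finite from the bottom up, and of proving hyperbolicity by lifting polygons, follows \cite{DHS,BHMS}.

\subsection{Plan of the paper}

Section \ref{prel} states the known results that we use. In Section \ref{lq} we prove Theorem \ref{C} by adding one generator at a time. In Section \ref{hq} we make all proper parabolic subgroups of $W$ finite, prove that the resulting group is hyperbolic, and deduce Theorems \ref{A} and \ref{B}. Section \ref{open} lists questions which remain open.

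\section{Preliminaries}\label{prel}

\subsection{Right-angled Coxeter groups}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let
$$W=\langle V\mid s^2=1\ (s\in V),\ \ st=ts\ (s,t\text{ adjacent})\rangle .$$
For $A\subseteq V$, let $A^\perp$ be the set of vertices adjacent to every vertex of $A$. The subgroup $W_A$ is the Coxeter group of the induced subgraph. Killing the other generators gives a retraction $\rho_A\colon W\to W_A$, and $W_A\cap W_B=W_{A\cap B}$. We call $gW_A$ a \emph{coset of type $A$}. Such cosets are convex in the Cayley graph. The conjugates of the subgroups $W_A$ are called \emph{parabolic}. Every subset of $W$ lies in a smallest parabolic subgroup, its \emph{parabolic closure}, and the normalizer of $W_A$ is $W_{A\cup A^\perp}$ \cite[Section 3]{AM}.

A word is not reduced exactly when it has two occurrences of a letter $s$ separated only by letters adjacent to $s$. These two occurrences can then be deleted. Two reduced words for the same element $u$ differ by interchanges of neighbouring commuting letters. The set of their letters is denoted by $\supp(u)$. Every double coset $W_AgW_B$ has a unique shortest element $u$, and each of its elements has a reduced expression $aub$ with $a\in W_A$, $b\in W_B$ \cite[Section 2.3]{AB}.

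\begin{lemma}\label{bridge}
Let $P,Q$ be cosets of types $A,B$, and let $p\in P$, $q\in Q$ be at minimal distance. Put $u=p^{-1}q$ and $C=A\cap B\cap\supp(u)^\perp$. Then every convex set which meets both $P$ and $Q$ contains the points $pc\in P$ and $pcu\in Q$ for some $c\in W_C$.
\end{lemma}

\begin{proof}
We use the standard projections between residues \cite[Sections 2.3 and 5.3]{AB}. The projection of $Q$ to $P$ is $p(W_A\cap uW_Bu^{-1})=pW_C$, and the projection of $pc$ to $Q$ is $qc=pcu$. The projection of a point $z$ to a coset lies on a geodesic from $z$ to any point of that coset. So a convex set meeting $P$ and $Q$ is closed under both projections.
\end{proof}

\begin{lemma}\label{full}
Suppose that $\Gamma$ is not a join and $H\le W$ has parabolic closure $W$. Then every infinite normal subgroup $R$ of $H$ contains an element with parabolic closure $W$.
\end{lemma}

\begin{proof}
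After a conjugation, the parabolic closure of $R$ is some $W_A$, $A\neq\emptyset$. It is normalized by $H$, so $A\cup A^\perp=V$, and hence $A=V$. Every subgroup of a Coxeter group contains an element whose parabolic closure has finite index in that of the subgroup \cite[Corollary 4.3]{CF}. Proper parabolic subgroups of the infinite irreducible group $W$ have infinite index.
\end{proof}

\subsection{Hyperbolic groups}

We define $\delta$-hyperbolic metric spaces by Gromov's four-point inequality. A hyperbolic group, or a subgroup of one, is \emph{non-elementary} if it is not virtually cyclic.

The next lemma is Gromov's local-to-global theorem \cite{Gr}. We use the version in the appendix by Kapovich and Kleiner to \cite{OOS} (Lemma 8.2 and Theorem 8.3 there). Its constants do not depend on the number of generators.

\begin{lemma}\label{ltg}
For every $\delta$ there are $R$ and $\delta'$ with the following property. If a group has a finite presentation with relators of length at most $3$, and its balls of radius $R$ in the corresponding word metric are $\delta$-hyperbolic, then the group is $\delta'$-hyperbolic.
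\end{lemma}

\begin{lemma}[{\cite[Chapter 9, Lemma 2.2]{CDP}}]\label{inf}
In a $\delta$-hyperbolic group, an element $h$ with $|h^2|>|h|+2\delta$ has infinite order.
\end{lemma}

\begin{lemma}\label{ols}
Let $H$ be a non-elementary subgroup of a hyperbolic group $U$, and let $h_1,\dots,h_t\in H$ have infinite order. Then $H$ has a non-elementary hyperbolic quotient in which all $h_i$ are non-trivial.
\end{lemma}

\begin{proof}
We use two results of Ol'shanskii \cite{Ol}. First, $U$ has a largest finite subgroup $E$ normalized by $H$. Second, if $E=1$, then for every finite subset of $U$ there is an epimorphism of $U$ onto a non-elementary hyperbolic group which is injective on that subset and surjective on $H$.

The centralizer of $E$ is quasi-convex \cite[Section III.$\Gamma$.4]{BH}, so $N_U(E)/E$ is hyperbolic. Its subgroup $HE/E$ is non-elementary and normalizes no non-trivial finite subgroup, and no $h_i$ lies in $E$. Apply the second result to $HE/E\le N_U(E)/E$.
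\end{proof}

We also use three properties of acylindrically hyperbolic groups \cite{Os16}. They contain non-abelian free subgroups, their subgroups of finite index are acylindrically hyperbolic, and they do not have two commuting infinite normal subgroups.

\subsection{Special cube complexes}\label{scc}

Let $G$ be an infinite virtually special group acting on $X$. After subdividing $X$ and passing to an invariant convex subcomplex, we may assume that $X$ is \emph{essential}: no half-space lies in a bounded neighbourhood of its hyperplane \cite[Proposition 3.5]{CS}. These operations preserve virtual specialness. Convex subgroups remain convex, as one sees by projecting to the subcomplex.

Let $G'$ be a normal subgroup of finite index acting freely. Label each edge of $X$ by the $G'$-orbit of its hyperplane. Let $\Gamma$ be the graph on the set $V$ of labels in which two labels are adjacent if some hyperplanes with these labels cross. By \cite[Section 3]{HW}, all sufficiently small $G'$ have the following property: distinct edges at a vertex have distinct labels, and they span a square exactly when their labels are adjacent.

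Fix such a $G'$ and a vertex $o$. For a vertex $x$, let $\iota(x)\in W$ be the label of a path from $o$ to $x$. This defines a local isometry to the Davis complex, so $\iota$ is an embedding with convex image \cite[Section 4]{HW}. Each $g\in G$ induces an automorphism $\bar g$ of $\Gamma$, and $\iota(gx)=\iota(go)\,\bar g(\iota(x))$. So we obtain a homomorphism
\begin{equation}\label{theta}
\theta\colon G\to W\rtimes\Aut(\Gamma),\qquad \theta(g)=\iota(go)\,\bar g .
\end{equation}
It embeds $G'$ in $W$, and hence has finite kernel.

The parabolic closure of $\theta(G')$ is $W$. Otherwise $\iota(X)$ would lie in a bounded neighbourhood of a coset of type $V\setminus\{s\}$. No hyperplane labelled $s$ crosses that coset, so $X$ would not be essential.

\begin{lemma}[{\cite[Theorem A.1]{Re}}]\label{sep}
If $H,K$ are convex subgroups of a virtually special group $G$, then $HK$ is closed in the profinite topology of $G$.
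\end{lemma}

\section{Liftable quotients}\label{lq}

\subsection{The lifting property}

\begin{definition}
Let $Q\to Q'$ be the natural epimorphism between two quotients of $W$. We call it \emph{$k$-liftable} if any elements $x_1,\dots,x_k\in Q'$ have preimages $y_1,\dots,y_k\in Q$ such that $x_i^{-1}x_j\in Q'_A$ implies $y_i^{-1}y_j\in Q_A$, for all $i,j$ and all $A\subseteq V$.
\end{definition}

The case $A=\emptyset$ says that equal elements get equal lifts. All the lifts may be multiplied on the left by an element of the kernel, so we can always lift $1$ to $1$. A composition of $k$-liftable maps is $k$-liftable.

\begin{lemma}\label{between}
Let $W\to Q\to F$ be epimorphisms. If $W\to F$ is $k$-liftable and $Q\to F$ is injective on $Q_A$ for all $A\subsetneq V$, then $W\to Q$ is $k$-liftable.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_k\in Q$, lift their images in $F$ to $y_1,\dots,y_k\in W$. Let $\bar y_i$ be the image of $y_i$ in $Q$. Join $i$ to $j$ if $x_i^{-1}x_j\in Q_A$ for some proper $A$. In that case $y_i^{-1}y_j\in W_A$, and injectivity gives $\bar y_i^{-1}\bar y_j=x_i^{-1}x_j$. So $x_i\bar y_i^{-1}$ is constant on each component of this graph. On each component, multiply the $y_i$ on the left by one preimage of that constant.
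\end{proof}

\subsection{Adding one generator}\label{one}

Fix $s\in V$, and put $V'=V\setminus\{s\}$ and $L=\{s\}^\perp$. Let $F'=W_{V'}/N'$ be a quotient of $W_{V'}$. The quotient of $W$ by the normal closure of $N'$ is
$$M=F'*_{F'_L}\bigl(F'_L\times\langle s\rangle\bigr).$$
Killing $s$ gives a retraction $M\to F'$, so $M_A\cap F'=F'_{A\setminus\{s\}}$ for all $A\subseteq V$.

Let $\mathcal T$ be the graph whose vertices are the cosets $gF'$ and whose edges are the cosets $g(F'_L\times\langle s\rangle)$, the latter joining $gF'$ to $gsF'$. Its barycentric subdivision is the Bass--Serre tree of $M$, so $\mathcal T$ is a tree. If $v,v'$ are adjacent vertices, the elements $q\in v$ with $qs\in v'$ form one coset of $F'_L$.

A coset $Y=gM_A$ is connected by Cayley edges with labels in $A$. So the vertices of $\mathcal T$ that meet $Y$ span a subtree. For every edge $vv'$ of this subtree we have $s\in A$, and there is $q\in Y\cap v$ with $qs\in v'$.

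\begin{lemma}\label{transport}
Suppose that $W_{V'}\to F'$ is $2r$-liftable. Let $Y_j=g_jM_{A_j}$, $1\le j\le r$, be cosets which all meet two vertices $v,v'$ of $\mathcal T$. Then there are $C\subseteq V'$, $u\in W$ and points $a_j\in Y_j\cap v$ such that
\begin{enumerate}
\item[(a)] $\supp(u)\subseteq C^\perp\cap A_1\cap\dots\cap A_r$;
\item[(b)] the points $a_j$ lie in one coset of $F'_C$;
\item[(c)] $a_j\bar u\in v'$ for all $j$, where $\bar u$ is the image of $u$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the distance from $v$ to $v'$. If $v=v'$, take $C=V'$ and $u=1$.

Otherwise let $v''$ be the vertex before $v'$ on the geodesic, and let $C,u,a_j$ be given for $v,v''$. Since $u$ commutes with $W_C$, the points $b_j=a_j\bar u\in Y_j\cap v''$ lie in one coset of $F'_C$. Choose $q_j\in Y_j\cap v''$ with $q_js\in v'$. The $q_j$ lie in one coset of $F'_L$.

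After a translation, $v''=F'$. Lift the points $b_j,q_j$ to $\tilde b_j,\tilde q_j\in W_{V'}$. Then the $\tilde b_j$ lie in a coset $P$ of type $C$, the $\tilde q_j$ lie in a coset $Q$ of type $L$, and each coset $\tilde b_jW_{A_j\setminus\{s\}}$ meets both $P$ and $Q$. Apply Lemma \ref{bridge}. It gives an element $u'\in\bigcap_jW_{A_j\setminus\{s\}}$, the set $C'=C\cap L\cap\supp(u')^\perp$, and elements $c_j\in W_{C\cap A_j}$, such that the points $\tilde b_jc_j$ lie in one coset of type $C'$ and $\tilde b_jc_ju'\in Q$.

Put $a'_j=a_j\bar c_j\in Y_j\cap v$. Since $u$ commutes with $W_C$, we have $a'_j\bar u=b_j\bar c_j$, and the $a'_j$ lie in one coset of $F'_{C'}$. Also $a'_j\bar u\bar u's\in v'$. Every letter of $u$, every letter of $u'$, and the letter $s$ belong to $(C')^\perp$ and to all $A_j$. So $C'$, $uu's$ and the $a'_j$ satisfy (a)--(c).
\end{proof}

\begin{lemma}\label{amalgam}
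If $W_{V'}\to F'$ is $(5k^32^{|V|})$-liftable, then $W\to M$ is $k$-liftable.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k\in M$. A \emph{strand} is a triple $(i,i',A)$ with $x_i^{-1}x_{i'}\in M_A$, and its coset is $x_iM_A$. There are $r\le k^22^{|V|}$ strands.

Consider the subtree of $\mathcal T$ spanned by the vertices $x_iF'$. Call these vertices and the branch points of the subtree \emph{nodes}. They cut the subtree into fewer than $2k$ segments. Choose a node as the root and direct the segments away from it.

For a segment from $\nu$ to $\nu'$, take all strands for which the geodesic from $x_iF'$ to $x_{i'}F'$ contains the segment. There is at least one, since $A=V$ is allowed. Apply Lemma \ref{transport} to their cosets, and obtain $C$, $u$, $a_j$. Mark the points $a_j\in\nu$ and $a_j\bar u\in\nu'$ for all segments, and mark $x_1,\dots,x_k$. At most $k+4kr\le5k^32^{|V|}$ points are marked.

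We move all marked points into $F'$. Choose $g_\nu\in M$ with $g_\nu\nu=F'$ for the root $\nu$. For a segment from $\nu$ to $\nu'$, let $a$ be one of its points $a_j$, and put $g_{\nu'}=g_\nu a\bar u^{-1}a^{-1}$. As $a^{-1}a_j$ commutes with $\bar u$, we get
\begin{equation}\label{merge}
g_{\nu'}a_j\bar u=g_\nu a_j\qquad\text{for all }j .
\end{equation}
In particular $g_{\nu'}\nu'=F'$. Now lift simultaneously all the points $g_\nu p\in F'$, where $p$ is a marked point in a node $\nu$. Denote the lifts by $\ell(g_\nu p)\in W_{V'}$.

Define preimages $h_\nu\in W$ of $g_\nu^{-1}$ as follows. At the root take any preimage, and along a segment put $h_{\nu'}=h_\nu\,\ell(g_\nu a)\,u\,\ell(g_\nu a)^{-1}$. For a marked point $p\in\nu$ let $\tilde p=h_\nu\ell(g_\nu p)$. This is a preimage of $p$.

If two marked points of one node lie in a coset of $M_A$, then they lie in a coset of $F'_{A\setminus\{s\}}$, so their preimages lie in a coset of $W_A$. Next, $\ell(g_\nu a)^{-1}\ell(g_\nu a_j)\in W_C$ commutes with $u$. Together with (\ref{merge}), this shows that the chosen preimage of $a_j\bar u$ is $\tilde a_ju$.

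Along a strand $(i,i',A)$ we can pass from $x_i$ to $x_{i'}$ by steps of these two kinds, staying in $x_iM_A$. Each step multiplies the preimage on the right by an element of $W_A$. Hence $\tilde x_i^{-1}\tilde x_{i'}\in W_A$.
\end{proof}

\subsection{Free products of groups of order two}\label{free}

Let $\Lambda$ be a finite set, and let $K$ be the free product of groups of order $2$ generated by the elements of $\Lambda$. Write $K_S=\langle S\rangle$ for $S\subseteq\Lambda$. Let $\cS$ be a family of subsets of $\Lambda$ which contains $\emptyset$ and is closed under intersections. In this subsection $S,T,U$ denote members of $\cS$ unless stated otherwise.

\begin{lemma}\label{otto}
Let $m\ge3$. Suppose that normal subgroups $J_S$ of finite index in $K_S$ satisfy the following conditions.
\begin{enumerate}
\item[$(J_1)$] $J_S\cap K_T=J_T$ whenever $T\subseteq S$.
\item[$(J_2)$] Let $S\ne\emptyset$, and let $\Omega$ be a $K_S$-set with at most $m\max_{T\subsetneq S}|K_T:J_T|$ points. If all $J_T$ with $T\subsetneq S$ act trivially on $\Omega$, then so does $J_S$.
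\end{enumerate}
Then $K$ has a finite quotient $\bK$ with the following properties.
\begin{enumerate}
\item[(a)] The kernel meets each $K_S$ in $J_S$. It is invariant under every permutation of $\Lambda$ which preserves $\cS$ and the system $(J_S)$.
\item[(b)] For every family of at most $m$ cosets $x\bK_S$, there is a set-theoretic section $\bK\to K$ which sends each of them into one left coset of the corresponding $K_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Chains.} Take $S_1,\dots,S_n\in\cS$ with $n\le m$. Let the \emph{block} $Z_i$ be a copy of the right $K_{S_i}$-set $K_{S_i}/J_{S_i}$. By $(J_1)$, for $T\subseteq S_i$ every $K_T$-orbit in $Z_i$ is a copy of $K_T/J_T$.

For each $i<n$, identify equivariantly an orbit of $K_{S_i\cap S_{i+1}}$ in $Z_i$ with such an orbit in $Z_{i+1}$. We require that the two orbits used in any one block be disjoint. Call the resulting set a \emph{chain}. Each of its points lies in one block or in two consecutive blocks. The group $K$ acts on the chain: a generator $\lambda$ acts as before on the blocks with $\lambda\in S_i$, and fixes all other points.

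We claim that every $J_S$ acts trivially on every chain. First let $n=1$ and $S_1=U$. The $K_S$-orbits are copies of $K_{S\cap U}/J_{S\cap U}$. If $S\subseteq U$ the claim is clear. Otherwise it follows from $(J_2)$ by induction on $|S|$.

It follows that, for $T\subseteq S$, the retraction $K_S\to K_T$ descends to $K_S/J_S\to K_T/J_T$. Applying it gives:
\begin{quote}
$(*)$ For $T,T'\subseteq S$ in $\cS$, the images of $K_T$ and $K_{T'}$ in $K_S/J_S$ intersect in the image of $K_{T\cap T'}$.
\end{quote}

Now let $n$ be arbitrary. A $K_S$-orbit meets $Z_i$ in at most one orbit of $K_{S\cap S_i}$. To see this, take a path with labels in $S$ between two points of $Z_i$. If $i<n$, each of its excursions into $Z_n$ begins and ends in $Z_{n-1}\cap Z_n$. By $(*)$ it can be replaced by a path with labels in $S\cap S_{n-1}\cap S_n$ inside this intersection. So $Z_n$ can be removed. In the same way we remove all other blocks except $Z_i$.

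If a $K_S$-orbit meets a block with $S\subseteq S_i$, then it lies in that block and $J_S$ acts trivially on it. Otherwise it has at most $m\max_{T\subsetneq S}|K_T:J_T|$ points, and we use $(J_2)$ and induction on $|S|$. This proves the claim.

Let $\bK$ be the quotient of $K$ by the common kernel of its actions on all chains. There are finitely many chains up to isomorphism, so $\bK$ is finite. The claim and the chains with one block give (a). Those chains also give retractions $\bK\to\bK_S$, whence $\bK_S\cap\bK_T=\bK_{S\cap T}$. Below, a \emph{coset} in $\bK$ is a set $x\bK_S$ together with its type $S$. A non-empty intersection of cosets of types $S,T$ is a coset of type $S\cap T$.

\medskip
\emph{Step 2. There are no short cycles of cosets.} Suppose that $3\le n\le m$, and that cosets $C_i$, $i\in\mathbb Z/n\mathbb Z$, satisfy
$$C_i\cap C_{i+1}\ne\emptyset,\qquad C_{i-1}\cap C_i\cap C_{i+1}=\emptyset$$
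for all $i$. Choose $x_i\in C_i\cap C_{i+1}$. Form a chain from copies of $C_1,\dots,C_n$, glued along $C_i\cap C_{i+1}$ for $1\le i<n$. The product of the elements $x_{i-1}^{-1}x_i$, $1\le i\le n$, is trivial in $\bK$. But it takes the copy of $x_n$ in the first block to its copy in the last block, and these blocks are disjoint. This is a contradiction.

So the intersection graph of at most $m$ cosets is chordal, that is, it has no induced cycles of length at least $4$. Also, any three pairwise intersecting cosets have a common point. The same follows for any finite number of pairwise intersecting cosets by induction, after intersecting all of them with the last one.

\medskip
\emph{Step 3. Sections.} We prove the following statement by induction on $|S|$, where now $S\in\cS\cup\{\Lambda\}$.

\begin{quote}
Let $C$ be a coset of type $S$. Let $\cC$ be a family of at most $m$ cosets inside $C$, whose types belong to $\cS$ and are contained in $S$. Let $\cC_0\subseteq\cC$ be a possibly empty subfamily of pairwise intersecting cosets. Suppose that a section $\sigma$ on $\bigcup\cC_0$ sends $D\cap D'$ into one coset of the type of $D'$, for all $D\in\cC_0$ and $D'\in\cC$. Then $\sigma$ extends to a section on $C$ which sends each member of $\cC\cup\{C\}$ into one coset of its type.
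\end{quote}

If a member of $\cC_0$ has type $S$, it equals $C$ and there is nothing to prove. Otherwise discard all members of $\cC$ of type $S$. The members of $\cC_0$ have a common point, so the image of $\sigma$ lies in a coset $\tilde C$ of $K_S$ which maps onto $C$. If $\cC_0$ is empty, choose any such $\tilde C$.

A non-complete finite chordal graph has two non-adjacent vertices each of which has pairwise adjacent neighbours \cite{Di}. So $\cC$ can be ordered, beginning with $\cC_0$, in such a way that the earlier members meeting any given member intersect pairwise. We extend $\sigma$ to the members $D$ in this order. We keep the condition that $\sigma(D\cap D')$ lies in a coset of the type of $D'$ for all $D'\in\cC$.

For the next member $D$, apply the induction hypothesis to $D$, the family of non-empty sets $D\cap D'$, and the subfamily coming from earlier members. Its assumption holds: if $D_0$ is earlier, then $\sigma(D_0\cap D\cap D')$ lies both in a coset of the type of $D$ and in a coset of the type of $D'$. The extension sends $D$ into $\tilde C$ if $D$ meets an earlier member. If it does not, we achieve this by multiplying $\sigma|_D$ on the left by an element of the kernel. At the end, lift the remaining points of $C$ to $\tilde C$ arbitrarily.

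The case $C=\bK$, $\cC_0=\emptyset$ is (b).
\end{proof}

\subsection{Construction of liftable quotients}

\begin{theorem}\label{lift}
For every $k\ge1$, there is a $k$-liftable epimorphism of $W$ onto a finite group whose kernel is $\Aut(\Gamma)$-invariant and contains no element of $V$.
\end{theorem}

\begin{proof}
Put $n=|V|$, $k_n=k$, $k_{j-1}=5k_j^32^n$ and $m=2^nk_0$. By induction on $|A|$, we construct for every $A\subseteq V$ a normal subgroup $N_A$ of finite index in $W_A$. Write $F_A=W_A/N_A$ and $b_A=\max_{B\subsetneq A}|F_B|$. We require the following conditions.
\begin{enumerate}
\item[$(N_1)$] If $B\subseteq A$, then $N_B\le N_A$ and $\rho_B(N_A)=N_B$. In particular, $N_A\cap W_B=N_B$ and $F_B$ is a retract of $F_A$.
\item[$(N_2)$] $W_A\to F_A$ is $k_{|A|}$-liftable.
\item[$(N_3)$] If $A\neq\emptyset$, then $N_A$ acts trivially on every $W_A$-set with at most $mb_A^2$ points on which all $N_B$, $B\subsetneq A$, act trivially.
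\item[$(N_4)$] $\alpha(N_A)=N_{\alpha(A)}$ for all $\alpha\in\Aut(\Gamma)$.
\end{enumerate}
Start with $N_\emptyset=1$. Suppose that the subgroups are defined for all sets of size less than $j$, and let $|U|=j$. In Steps 1--4 we find a $k_j$-liftable finite quotient $F$ of $W_U$ whose kernel meets $W_A$ in $N_A$ for each $A\subsetneq U$. Step 5 restores the symmetry.

\medskip
\emph{Step 1. Reduction to a free product.} Fix $s\in U$. Apply Section \ref{one} to $W_U$, with $F'=F_{U\setminus\{s\}}$ and $L=U\cap\{s\}^\perp$. By Lemma \ref{amalgam}, $W_U\to M$ is $k_j$-liftable.

We have $M=K\rtimes F'$, where $K$ is the free product of groups of order $2$ indexed by $\Lambda=F'/F_L$. The generator with index $fF_L$ is $fsf^{-1}$. For $s\in A\subsetneq U$, let $\Lambda_A$ be the $F_{A\setminus\{s\}}$-orbit of the point $F_L\in\Lambda$. Then
$$M_A=K_{\Lambda_A}\rtimes F_{A\setminus\{s\}} .$$
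By $(N_1)$, the retraction $\rho_A$ induces a map $M\to F_A$. Let $J_A$ be the kernel of its restriction to $M_A$. Then $J_A$ is the image of $N_A$, and $J_A\le K_{\Lambda_A}$. Moreover,
\begin{equation}\label{JC}
J_A\cap K_{\Lambda_C}=J_C\qquad\text{if } s\in C\subseteq A .
\end{equation}
Let $\cS$ consist of $\emptyset$ and all the sets $f\Lambda_A$ with $f\in F'$ and $s\in A\subsetneq U$. We want to define $J_{f\Lambda_A}=fJ_Af^{-1}$ and $J_\emptyset=1$.

\medskip
\emph{Step 2. Intersections.} Suppose that $T=\Lambda_A\cap f\Lambda_{A'}$ is not empty, and put $B=A\setminus\{s\}$, $B'=A'\setminus\{s\}$. Then $F_BfF_{B'}$ meets $F_L$. Choose $D\subseteq L$ of least size such that this double coset meets $F_D$, and let
$$l=a^{-1}fa'\in F_D,\qquad a\in F_B,\quad a'\in F_{B'}.$$
Put $C=\{s\}\cup(B\cap B'\cap D^\perp)$. Then $l$ centralizes $M_C$. We claim that
\begin{equation}\label{cap}
\Lambda_A\cap l\Lambda_{A'}=\Lambda_C .
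\end{equation}

The inclusion $\supseteq$ holds because $l$ fixes $\Lambda_C$ pointwise. Conversely, let $xF_L=lx'F_L$ with $x\in F_B$ and $x'\in F_{B'}$. Lift the four points $1,l,x,lx'$ of $F'$. We get $\tilde l\in W_D$ and $\tilde x\in W_B$ such that $\tilde xW_L$ meets both $W_B$ and $\tilde lW_{B'}$.

Take a reduced expression $\tilde l=bub'$, where $b\in W_B$, $b'\in W_{B'}$ and $u$ is the shortest element of $W_B\tilde lW_{B'}$. Then $b,u\in W_D$. The image of $u$ lies in $F_BfF_{B'}$, so $\supp(u)=D$ by the choice of $D$. By Lemma \ref{bridge}, $\tilde xW_L$ contains $bc$ for some $c\in W_{C\setminus\{s\}}$. Since $bc=cb\in cW_L$, we get $xF_L\in\Lambda_C$. This proves (\ref{cap}).

Thus $T=a\Lambda_C=fa'\Lambda_C$. By (\ref{JC}), and because $fa'=al$,
$$J_A\cap K_T=aJ_Ca^{-1}=(fa')J_C(fa')^{-1}=fJ_{A'}f^{-1}\cap K_T .$$
Translating by $F'$, we conclude that $\cS$ is closed under intersections, that the groups $J_S$ are well defined, and that $(J_1)$ holds.

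\medskip
\emph{Step 3. Condition $(J_2)$.} Let $S\in\cS$ be non-empty. Write $S=f\Lambda_A$ with $|A|$ least possible. We may assume that $f=1$. By Step 2, every non-empty $T\subsetneq S$ in $\cS$ equals $a\Lambda_C$ with $a\in F_{A\setminus\{s\}}$ and $C\subsetneq A$. So $|K_T:J_T|\le b_A$.

Let $\Omega$ be a $K_S$-set as in $(J_2)$. Inducing it to $M_A=K_S\rtimes F_{A\setminus\{s\}}$ gives a $W_A$-set $\Omega'$ with at most $mb_A^2$ points. Let $B\subsetneq A$. If $s\notin B$, then $N_B$ has trivial image in $M$. If $s\in B$, its image is $J_B$. The conjugates of $J_B$ by elements $a\in F_{A\setminus\{s\}}$ are the groups $J_{a\Lambda_B}$, and $a\Lambda_B\subsetneq S$ by the choice of $A$. So in both cases $N_B$ acts trivially on $\Omega'$. By $(N_3)$, so does $N_A$. Hence $J_S$ acts trivially on $\Omega$.

\medskip
\emph{Step 4. The group $F$.} Let $\bK$ be given by Lemma \ref{otto}. By part (a), the finite group $F=\bK\rtimes F'$ is a quotient of $M$, and the kernel of $W_A\to F$ is $N_A$ for every $A\subsetneq U$.

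Take $k_j$ elements $x_i=\kappa_if_i$ of $F$, with $\kappa_i\in\bK$ and $f_i\in F'$. For $s\in A\subsetneq U$, the element $x_i^{-1}x_{i'}$ lies in the image of $W_A$ exactly when
$$f_i^{-1}f_{i'}\in F_{A\setminus\{s\}}\quad\text{and}\quad\kappa_i^{-1}\kappa_{i'}\in\bK_{f_i\Lambda_A}.$$
For $s\notin A$, the second condition is replaced by $\kappa_i=\kappa_{i'}$. The same description holds in $M$.

Apply Lemma \ref{otto}(b) to the at most $m$ cosets $\kappa_i\bK_{f_i\Lambda_A}$, and let $\sigma$ be the resulting section. The lifts $\sigma(\kappa_i)f_i$ show that $M\to F$ is $k_j$-liftable. Hence so is $W_U\to F$.

\medskip
\emph{Step 5. Symmetry.} Choose an integer $d_j$ that exceeds $mb_U^2$ and the order of the group $F$ just constructed, for every $U$ of size $j$. Define $N_U$ as the common kernel of all actions of $W_U$ on at most $d_j$ points in which all $N_B$, $B\subsetneq U$, act trivially. It has finite index, and $(N_3)$ and $(N_4)$ are immediate.

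For proper subsets $B,B'$ of $U$ we have $\rho_B(N_{B'})=N_{B\cap B'}\le N_B$. So the action of $W_U$ on $F_B$ through $\rho_B$ is among those considered, and this gives $(N_1)$. The regular action on $F$ is among them too. So $F_U$ maps onto $F$, injectively on each $F_B$ with $B\subsetneq U$. Lemma \ref{between} now gives $(N_2)$.

This completes the induction. For $j=1$ the definition gives $N_{\{s\}}=1$. So $W\to F_V$ has all the required properties.
\end{proof}

\section{Hyperbolic quotients}\label{hq}

\subsection{Making parabolic subgroups finite}

In this subsection $\Gamma$ is not a join and $|V|\ge3$. Let $|\cdot|$ denote word length on $W$ with respect to the generating set
$$\Sigma=\bigcup_{A\subsetneq V}W_A .$$

\begin{lemma}\label{cone}
The corresponding metric on $W$ is hyperbolic. If $w$ has parabolic closure $W$, then $|w^n|$ grows linearly in $n$.
\end{lemma}

\begin{proof}
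Consider the tree $\mathcal T$ of Section \ref{one} with $N'=1$. Each coset of proper type determines a subtree. Join any two vertices of each such subtree by an edge. The resulting graph is hyperbolic, since it is obtained from a tree by coning off convex subsets \cite[Proposition 2.6]{KR}. The map $g\mapsto gW_{V'}$ is a quasi-isometry onto it.

For the second statement, we may replace $w$ by a conjugate of minimal length over $V$. Write it as a reduced word. This word contains every letter of $V$, and every letter fails to commute with some other letter. So a cancelling pair in a power of $w$ would lie in a cyclic shift of $w$. Hence all the words $w^n$ are reduced.

Let $w^n=u_1\cdots u_r$ in $W$, where each word $u_i$ omits a letter. Deleting cancelling pairs, we may assume that $u_1\cdots u_r$ is reduced. It is then obtained from $w^n$ by interchanging commuting letters. The complement of $\Gamma$ is connected. So any letter in the $i$th copy of $w$ is linked to any letter in the $i'$th copy, for $i'\ge i+|V|$, by an increasing sequence of occurrences in which consecutive ones cannot be interchanged. These two letters therefore keep their order.

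It follows that a word $u_l$ with letters from the $i$th and $i'$th copies, where $i'\ge i+2|V|$, would contain the whole copy number $i+|V|$. This is impossible. So each $u_l$ meets at most $2|V|$ copies, and $r\ge n/(2|V|)$.
\end{proof}

\begin{proposition}\label{fill}
Let $w_1,\dots,w_t\in W$ each have parabolic closure $W$. Then $W$ has a hyperbolic quotient $\bW$, with $\Aut(\Gamma)$-invariant kernel, in which all proper parabolic subgroups are finite and all $w_i$ have infinite order.
\end{proposition}

\begin{proof}
Let the metric of Lemma \ref{cone} be $\delta$-hyperbolic, and let $R,\delta'$ be given by Lemma \ref{ltg}. By linear growth, each $w_i$ has a power $z_i$ with $|z_i^2|>|z_i|+2\delta'$. Let $\ell$ bound the lengths over $V$ of all $z_i$ and $z_i^2$. Choose an integer $k\ge\max\{12R+4,\,2\ell+2\}$.

Let $F=W/N$ be given by Theorem \ref{lift}. Let $\bW$ be the quotient of $W$ by the normal closure of all the subgroups $N\cap W_A$, $A\subsetneq V$. Its kernel is $\Aut(\Gamma)$-invariant. The map $\bW\to F$ is injective on every $\bW_A$ with $A\subsetneq V$. So these groups are finite, and $W\to\bW$ is $k$-liftable by Lemma \ref{between}.

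The image $\overline\Sigma$ of $\Sigma$ is a finite generating set of $\bW$. Since $|V|\geq 3$, every defining relator of $\bW$ involves only a proper subset of $V$. So it follows from the multiplication table of some $\bW_A$. Thus $\bW$ has a finite presentation on $\overline\Sigma$ with relators of length at most $3$.

Take four points in a ball of radius $R$ in $\bW$, and join them pairwise by geodesics. These have at most $k$ vertices in total, so we can lift them to $W$. Adjacent vertices have adjacent lifts, and the projection does not increase distances. So the four points lift isometrically. The ball is therefore $\delta$-hyperbolic, and $\bW$ is $\delta'$-hyperbolic by Lemma \ref{ltg}.

Finally, let $z\in W$ be given by a word of length at most $\ell$ over $V$. Lift the images of all its prefixes, together with the vertices of a geodesic from $1$ to $\bar z$, so that $1$ lifts to $1$. Each subgroup $W_{\{s\}}$ embeds in $\bW$, so the prefixes lift to themselves. Hence the geodesic lifts to a path from $1$ to $z$, and $|\bar z|=|z|$. Applying this to $z_i$ and $z_i^2$, we see from Lemma \ref{inf} that $\bar z_i$ has infinite order.
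\end{proof}

\subsection{Subgroups of $W\rtimes\Aut(\Gamma)$}

The next theorem needs no convexity or finiteness assumption on the subgroup.

\begin{theorem}\label{sub}
Suppose that $\Gamma$ is not a join. Let $G\le W\rtimes\Aut(\Gamma)$ contain a non-abelian free subgroup, and let $G\cap W$ have parabolic closure $W$. Let $R_1,\dots,R_t$ be infinite normal subgroups of $G$. Then $G$ has a non-elementary hyperbolic quotient in which every $R_i$ has non-trivial image, and $G\cap P$ has finite image for every proper parabolic subgroup $P$ of $W$.
\end{theorem}

\begin{proof}
Since $W$ contains a non-abelian free group, $|V|\ge3$. Let $R_0$ be the subgroup generated by all commutators $[x^2,y^2]$, $x,y\in G$. It is normal, and it is infinite because $G$ has a non-abelian free subgroup. By Lemma \ref{full}, each $R_i\cap W$, $0\le i\le t$, contains an element $w_i$ with parabolic closure $W$.

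Apply Proposition \ref{fill} to $w_0,\dots,w_t$. Let $H$ be the image of $G$ in the hyperbolic group $\bW\rtimes\Aut(\Gamma)$. An infinite virtually cyclic group maps with finite kernel onto $\mathbb Z$ or $D_\infty$, so its commutators of squares generate a finite subgroup. As $\bar w_0$ has infinite order, $H$ is non-elementary. Now apply Lemma \ref{ols} to $H$ and the elements $\bar w_i$.
\end{proof}

\subsection{Virtually special groups}

\begin{theorem}\label{main}
Let $G$ be a virtually special group.
\begin{enumerate}
\item[(a)] $G$ has a non-elementary hyperbolic quotient if and only if it has an acylindrically hyperbolic quotient.
\item[(b)] Suppose that $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroups. Let $\Phi\subset G$ be finite, and let $H_1,\dots,H_r$ be convex subgroups of infinite index. Then $G$ has a non-elementary hyperbolic quotient in which $\Phi$ embeds and all $H_j$ have finite image.
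\end{enumerate}
\end{theorem}

\begin{proof}
(a) Non-elementary hyperbolic groups are acylindrically hyperbolic. Conversely, let $G$ map onto an acylindrically hyperbolic group $Q$. We use the notation of Section \ref{scc}, and identify $G'$ with $\theta(G')\le W$.

Write $\Gamma$ as the join of graphs $\Gamma_1,\dots,\Gamma_t$ which are not joins. Then $W=W_1\times\dots\times W_t$. The convex set $\iota(X^{(0)})$ is a product $X_1\times\dots\times X_t$, and each $X_i$ is infinite because $X$ is essential. Put $G_i=G'\cap W_i$.

The group $G'$ acts on $X_1\times\dots\times X_t$ by left multiplication, with finitely many orbits. If two points of one orbit differ only in the $i$th coordinate, then they differ by an element of $G_i$. So $G_i$ has finitely many orbits on $X_i$. Hence every $G_i$ is infinite, and $G_1\times\dots\times G_t$ has finite index in $G$.

The image of this product in $Q$ is acylindrically hyperbolic. So exactly one factor, say $G_1$, has infinite image. That image has finite index in $Q$, so $G_1$ contains a non-abelian free subgroup. Conjugation by $G$ permutes the groups $G_i$ in the same way as $G$ permutes the graphs $\Gamma_i$. Therefore $G$ preserves $\Gamma_1$, and (\ref{theta}) projects to a homomorphism
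$$\theta_1\colon G\to W_1\rtimes\Aut(\Gamma_1).$$
It is injective on $G_1$. The parabolic closure of $\theta_1(G')$ is $W_1$, because that of $\theta(G')$ is $W$. So Theorem \ref{sub} applies to $\theta_1(G)$.

\medskip
(b) Let $H_j$ act cocompactly on a convex subcomplex $Y_j$. Since $H_j$ has infinite index, $Y_j\ne X$, and some hyperplane $\mathfrak h_j$ does not cross $Y_j$. The set
$$\{g\in G\mid g\mathfrak h_j\text{ crosses }Y_j\}$$
does not contain $1$, and it is a finite union of double cosets $H_j\,g\,\Stab(\mathfrak h_j)$. Hyperplane stabilizers are convex. So by Lemma \ref{sep} we can choose $G'$ disjoint from these sets for all $j$. Then the label of $\mathfrak h_j$ does not occur on $Y_j$. Hence $\theta(H_j\cap G')$ lies in a proper parabolic subgroup of $W$.

Apply the argument of (a) with $Q=G$. All the groups $G_i$ are infinite, so $t=1$ and $\Gamma$ is not a join. The kernel of $\theta$ is finite, hence trivial. The normal closure of each non-trivial element $x^{-1}y$, $x,y\in\Phi$, is infinite. Apply Theorem \ref{sub} to these normal closures. The resulting quotient is injective on $\Phi$. The image of each $H_j\cap G'$ is finite, and so is the image of $H_j$.
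\end{proof}

\section{Open problems}\label{open}

\subsection{Finite extensions}

The homomorphism (\ref{theta}) uses the action of the whole group on the cube complex. A finite extension of a special group need not preserve the given cubulation.

\begin{problem}
Let $G$ be an acylindrically hyperbolic group with a subgroup of finite index which embeds in a right-angled Artin group. Does $G$ have a non-elementary hyperbolic quotient?
\end{problem}

\subsection{Residual properties}

Our last step, Lemma \ref{ols}, gives no control over finite quotients.

\begin{problem}
Can the hyperbolic quotients in Theorem \ref{B} be chosen virtually special?
\end{problem}

\subsection{Mapping class groups}

In Proposition \ref{fill}, one finite quotient with the lifting property takes the place of the residual finiteness assumptions in \cite{BHMS}.

\begin{problem}
Does the mapping class group of a closed surface have, for every $k$, a normal subgroup $N$ of finite index such that every closed path of length at most $k$ in the quotient of the curve graph by $N$ lifts to a closed path?
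\end{problem}

\end{document}
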